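# Coulomb dephasing of a quantum-well magnetoplasma with all Landau levels included

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat analytically the Coulomb dephasing of a 2D magnetoplasma created by a short laser pulse. All Landau levels are kept, the electron and hole masses may differ, and no Markov approximation or level broadening is used. For weak pulses and resolved levels we obtain the initial dephasing time at any Landau index. We prove that it has infinitely many minima as a function of the detuning, and arbitrarily many as a function of the magnetic field. For high levels it takes a closed form governed by the constant $7\zeta(3)/2\pi^2$. In the same limit, with a smoothed Coulomb potential, we sum all orders of the interaction and obtain the complete decay of the polarization.

*Keywords: A. quantum wells, D. electron-electron interactions, D. optical properties*

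---

Femtosecond four-wave mixing (FWM) measures how quickly Coulomb collisions destroy the interband polarization of a semiconductor [1]. In a quantum well (QW), a perpendicular magnetic field $B$ collapses the continuum of final states into degenerate Landau levels, so that the golden rule no longer defines a scattering rate. Much of the work on this situation concerns dilute magnetoexcitons [2] or doped wells [3]. The optically generated magnetoplasma is less well understood.

Wu and Haug [4,5] solved the Bloch equations of such a plasma numerically, with Boltzmann rates for the bare Coulomb potential. They took equal electron and hole masses and broadened the levels by a weak lateral confinement. With four subbands per band they found that both the field and the detuning strongly modulate the dephasing time [5]. They expected further modulations below 6 T but could not reach them, because the number of matrix elements grows as the fourth power of the number of subbands.

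Optically created pairs that stay within one Landau level of an ideal QW do not interact [6], but equidistant levels allow resonant Auger scattering [7]. Shahbazyan [8] showed that these Auger processes control the FWM signal in strong fields. He derived the two-pair amplitude that drives them, and solved the third-order response numerically for the level $n=1$ with phenomenological widths. Moessner and Chalker [9] used the limit of large Landau index for the equilibrium of a single level. We know of no analytic result for the modulation with an unlimited number of levels, and of no solution for the decay in this plasma at finite density beyond the Born approximation.

Here we give both. We first calculate the initial decay in the spirit of the method of moments [10], and use it to prove that the modulation continues. We then show that high levels are dephased by a Gaussian random potential. Gaussian phase averaging is familiar for external noise and smooth disorder [11], and Gaussian fluctuation operators are familiar in mean-field models [12]. In our case the potential is produced by the interacting carriers themselves, and its statistics must be derived.

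We consider two parabolic bands and one spin direction, without lateral confinement, and set $\hbar=c=1$. The cyclotron frequencies are $\omega_e$ and $\omega_h$, and $\Omega=\omega_e+\omega_h=eB/m_r$, where $m_r$ is the reduced mass. The magnetic length is $\ell$, the Coulomb energy is $E_C=e^2/\epsilon_0\ell$, and each level has $D=L^2/2\pi\ell^2$ orbitals. The interaction is

$$
V=\frac1{2L^2}\sum_{\mathbf q\ne0}V_q:\!\rho_{\mathbf q}\rho_{-\mathbf q}\!:\,,\qquad V_q=\frac{2\pi e^2}{\epsilon_0q},\qquad \rho_{\mathbf q}=\;:\!c^\dagger e^{i\mathbf q\cdot\mathbf r}c+v^\dagger e^{i\mathbf q\cdot\mathbf r}v\!:\,. \tag{1}
$$

Normal ordering refers to the filled valence band, and we work in the interaction picture. We split $\mathbf r=\mathbf X+\boldsymbol\xi$ into guiding center and cyclotron vector. With $\mathbf z=\mathbf q\ell$, we define $F_{mn}(\mathbf z)=\langle m|e^{i\mathbf q\cdot\boldsymbol\xi}|n\rangle$ and fix the sign of the cross product by $[\mathbf q\cdot\mathbf X,\mathbf q'\cdot\mathbf X]=i\,\mathbf z\wedge\mathbf z'$.

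The interaction is neglected while the pulse acts. The pulse then prepares a Slater determinant $\Psi$ in which each orbital of level $n$ carries the spinor $\alpha_n|c\rangle+u_n|v\rangle$, with $u_n=(1-|\alpha_n|^2)^{1/2}$. The filling factor is $\nu=\sum_n|\alpha_n|^2$. A weak pulse with envelope $e^{-t^2/\delta t^2}$ and detuning $\Delta_0$ gives

$$
\alpha_n=\alpha\,e^{-(n-y)^2/4s^2},\qquad y=\frac{\Delta_0}{\Omega}-\frac12,\qquad s=\frac1{\Omega\,\delta t}. \tag{2}
$$

Integer $y$ means resonance with a Landau transition.

Let $P_n(t)=\langle v_n^\dagger c_n\rangle$ be the polarization per orbital with its free phase removed, so that $P_n(0)=p_n\equiv u_n\alpha_n$. A second short pulse at delay $\tau$ rotates each Bloch vector. At the end of that pulse, the FWM component of $P_n$ is a fixed multiple of $P_n(\tau)^*$. We define the dephasing time $T$ through the beat-averaged intensity,

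$$
I(t)=\sum_n|P_n(t)|^2=I(0)\,\bigl(1-2t^2/T^2+\dots\bigr). \tag{3}
$$

For resolved levels, $V(t)$ is replaced by its time average $\overline V$. This resonant approximation plays the role of energy conservation in a Boltzmann rate.

The operator $\rho_{\mathbf q}(t)$ lifts a particle from the occupied spinor of level $n$ to the empty spinor of level $m$ with the amplitude

$$
(K_{\mathbf q})_{mn}=F_{mn}M_{mn}(t)\,e^{i\mathbf q\cdot\mathbf X},\qquad M_{mn}(t)=u_m\alpha_ne^{i(m-n)\omega_et}-\alpha_mu_ne^{-i(m-n)\omega_ht}. \tag{4}
$$

Since $M_{nn}=0$, scattering within a level drops out, in accordance with Ref. [6]. This is why the bare potential causes no divergence at small $q$.

We obtain four results.

**(A)** *For weak pulses, resolved levels and any mass ratio, the dephasing time in the infinite plane is, to leading order in $\alpha$,*

$$
\frac1{T^2}=\frac{E_C^2}{2\nu}\,\langle Y,(1-\mathcal X)Y\rangle,\qquad Y_{mn,m'n'}(\mathbf z)=\overline{M_{mn}M_{m'n'}}\;\frac{F_{mn}(\mathbf z)F_{m'n'}(-\mathbf z)}{|\mathbf z|}. \tag{5}
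$$

The bar is the time average. The scalar product sums over all four indices and integrates with $d^2z/2\pi$. The exchange operator

$$
(\mathcal XY)_{mn,m'n'}(\mathbf z)=\int\frac{d^2z'}{2\pi}\,e^{i\mathbf z\wedge\mathbf z'}\,Y_{mn',m'n}(\mathbf z')
$$

is unitary and Hermitian. The Auger components of $(1-\mathcal X)Y$ correspond to the source term of Ref. [8].

In the explicit formulas below, $\mu=2$ for equal masses and $\mu=1$ for an irrational mass ratio. Results (B) and (C) refer to these two cases. By the high-level limit we mean $n_0\to\infty$ with the profile $\alpha_{n_0+m}$ converging in $\ell^2$.

**(B)** *In the high-level limit, Eq. (5) becomes*

$$
\frac1{T^2}=\mu E_C^2\sum_{j\ne0}c_j\Bigl(\nu+\frac{|b_j|^2}{\nu}\Bigr),\qquad b_j=\sum_np_n^*p_{n+j}, \tag{6}
$$

$$
c_j=\frac1{\pi^2j^2}\sum_{i=1}^{|j|}\frac1{2i-1},\qquad \kappa\equiv\sum_{j\ne0}c_j=\frac{7\zeta(3)}{2\pi^2}=0.426\ldots \tag{7}
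$$

*For the pulse (2) this reads*

$$
\frac1{T^2}=\frac{2\pi\mu e^4\bar N}{\epsilon_0^2}\left[(\kappa+C_e)\,\Theta(y)+C_o\,\frac{\Theta(y+\frac12)^2}{\Theta(y)}\right],\qquad \Theta(y)=1+2\sum_{r\ge1}e^{-2\pi^2r^2s^2}\cos2\pi ry. \tag{8}
$$

Here $\bar N=\alpha^2m_r/(\sqrt{2\pi}\,\delta t)$ is the mean pair density, which does not depend on $B$. The constants $C_e$ and $C_o$ are the sums of $c_je^{-j^2/4s^2}$ over even $j\ne0$ and over odd $j$.

**(C)** *For the pulse (2), the time $T$ of Eq. (5) has a minimum inside the interval $n-\frac12<y<n+\frac12$ in each of the following cases.*

1. *Every $n\ge1$, in a sweep of either $\Delta_0$ or $B$, as long as $s$ is below a constant $s_0>0$ that does not depend on $n$.*
2. *Every sufficiently large $n$, in a sweep of $\Delta_0$ at any fixed $s\le\frac34$.*
3. *Every $n$ with $1\le n\le\frac34\Delta_0\delta t-1$, in a sweep of $B$ at fixed pulse, provided $\Delta_0\delta t$ is large enough.*

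Thus there are infinitely many minima in the detuning. Lowering the field produces at least $\frac34\Delta_0\delta t-2$ minima, one in each period $e/m_r\Delta_0$ of $1/B$. This establishes, in the present model, the further modulations expected in Ref. [5]. Equation (8) also shows how they end. Their amplitude falls as $\exp[-2\pi^2/(\Omega\,\delta t)^2]$, and $|\Theta-1|<4\times10^{-5}$ once $s>\frac34$.

The last result needs neither weak pulses nor the resonant approximation. Let $R=\ell\sqrt{2n_0}$ be the cyclotron radius. Place the system on a square torus of side $\lambda R$, and smooth the potential by $V_q\to V_qe^{-\eta qR}$.

**(D)** *Take $n_0\to\infty$, then $\lambda\to\infty$, then $\eta\to0$, at arbitrary fixed $E_Ct$, $\omega_et$ and $\omega_ht$. The exact many-body evolution gives*

$$
P_{n_0+m}(t)\to\int_0^{2\pi}\frac{d\psi}{2\pi}\,e^{-im\psi}\,p(\psi)\,e^{-\Lambda(\psi,t)},\qquad p(\psi)=\sum_mp_{n_0+m}e^{im\psi}, \tag{9}
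$$

$$
\Lambda=\frac{E_C^2}2\sum_{j,l\ne0}c_{jl}\sum_n\left|\int_0^tM_{n+j,n}(t')\bigl[e^{-il(\psi+\omega_et')}-e^{il\omega_ht'}\bigr]dt'\right|^2, \tag{10}
$$

*where $c_{jl}=\int_0^\infty J_j^2(x)J_l^2(x)\,dx/x$. For resolved levels, $\omega_{e,h}t\to\infty$,*

$$
\Lambda=\mu E_C^2t^2\sum_{j\ne0}c_j\bigl[a_j+\mathrm{Re}\,(b_je^{ij\psi})\bigr],\qquad a_j=\sum_nu_{n+j}^2|\alpha_n|^2. \tag{11}
$$

If one level is excited, Eq. (11) gives $P(t)=P(0)\exp(-\mu\kappa\nu E_C^2t^2)$ at any filling. For weak pulses, Eq. (9) gives $I(t)=\int|p|^2e^{-2\Lambda}d\psi/2\pi$. Its $t^2$ term reproduces Eq. (6), which is derived independently with the bare potential in the infinite plane.

For weak pulses the bracket in Eq. (11) also equals $\int|p(\psi')|^2[1+\cos j(\psi-\psi')]\,d\psi'/2\pi$. Keeping only $|j|\le2$ for the lower bound, we find

$$
\frac5{4\pi^2}\le\frac{\Lambda}{\mu\nu E_C^2t^2}\le2\kappa .
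$$

For high levels, $T$ therefore sets the scale of the whole decay.

Equation (6) has a simple interpretation. Since $|b_j|\le\nu$ and $\nu E_C^2=2\pi Ne^4/\epsilon_0^2$, the pair density $N$ fixes $T$ to within a factor $\sqrt2$, whatever the field. This agrees with the finding of Ref. [4] that dephasing does not slow down markedly with $B$. The modulation has two sources. The density peaks on resonance, while the coherence between neighboring levels, at fixed density, is larger midway between two resonances. These are the two positions at which Ref. [5] found minima.

**We begin with the derivation of (A).** Let $\gamma(t)$ be the one-particle density matrix, which is a projector at $t=0$. Split $\overline V\Psi$ into a multiple of $\Psi$ and parts $\chi_1$, $\chi_2$ with one and two particle-hole excitations relative to $\Psi$. To order $t^2$, the mean numbers of excited particles and of holes are each $t^2(\|\chi_1\|^2+2\|\chi_2\|^2)$. Each off-diagonal block of $\gamma$ has squared Hilbert-Schmidt norm $t^2\|\chi_1\|^2$. Hence

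$$
\mathrm{Tr}(\gamma-\gamma^2)=4t^2\|\chi_2\|^2+\dots
$$

Invariance under magnetic translations and rotations makes $\gamma$ diagonal in $n$ and equal for all orbitals of a level. In terms of the electron and hole occupations,

$$
\mathrm{Tr}(\gamma-\gamma^2)/D=2\nu-2I-\sum_n(f_{en}^2+f_{hn}^2).
$$

A single optically created pair cannot leave its level under $\overline V$, because both $n_e-n_h$ and $n_e\omega_e+n_h\omega_h$ are conserved. The occupations therefore change only at order $\alpha^4$, and the last sum only at order $\alpha^6$. Comparison with Eq. (3) gives $1/T^2=\|\chi_2\|^2/\nu D$.

The vector $\chi_2$ is generated by the two-particle operator $O=L^{-2}\sum_{\mathbf q}V_q\,\overline{K_{\mathbf q}\otimes K_{-\mathbf q}}$. Thus $\|\chi_2\|^2=\frac12\mathrm{Tr}\,O^\dagger O(1-S)$, where $S$ exchanges the two particles. The trace over guiding centers is $D^2\delta_{\mathbf q\mathbf q'}$ in the direct term and $De^{i\mathbf z\wedge\mathbf z'}$ in the exchange term. Replacing the sums by integrals gives Eq. (5).

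**To derive (B)** we need bounds that are uniform in the level index. Put $x=z^2/2$ and $G_n=\sum_{m\ne n}|F_{mn}|^4$. Then

$$
G_n\le(2n+1)^2x^2,\qquad \int_{x_0}^\infty G_n\,\frac{dx}x\le C\,[(n+1)x_0]^{-1/4}. \tag{12}
$$

The first bound follows from $\sum_{m\ne n}|F_{mn}|^2=1-|F_{nn}|^2\le\langle(\mathbf q\cdot\boldsymbol\xi)^2\rangle=(2n+1)x$.

For the second, note that $\sum_m|F_{mn}|^2e^{i(m-n)\varphi}$ is a diagonal element of a product of two displacement operators. Its modulus is $|L_n(u)|e^{-u/2}$, with $u=4x\sin^2(\varphi/2)$. Parseval's identity gives $G_n\le\int L_n^2(u)e^{-u}d\varphi/2\pi$. Expanding $L_n$ in the orthogonal polynomials $L_i^{(-3/4)}$ gives

$$
\int_0^\infty u^{-3/4}L_n^2e^{-u}du=\sum_{i=0}^n\left[\frac{(3/4)_{n-i}}{(n-i)!}\right]^2\frac{\Gamma(i+\frac14)}{i!}\le C(n+1)^{-1/4},
$$

since the summand is at most $C(n-i+1)^{-1/2}(i+1)^{-3/4}$. Now use $u^{-1}\le u_0^{-1/4}u^{-3/4}$ for $u\ge u_0=4x_0\sin^2(\varphi/2)$. The remaining factor $|\sin(\varphi/2)|^{-1/2}$ is integrable, which proves Eq. (12).

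For weak pulses the time average in Eq. (5) leaves, with $j\ne0$,

$$
\overline{M_{n+j,n}M_{n'-j,n'}}=\alpha_n\alpha_{n'}+\alpha_{n+j}\alpha_{n'-j},
$$

and for equal masses also

$$
\overline{M_{n+j,n}M_{n'+j,n'}}=-\alpha_n\alpha_{n'+j}-\alpha_{n+j}\alpha_{n'} .
$$

Equation (12) gives $\sup_n\int G_n\,dx/x<\infty$. With $|FF'|^2\le\frac12(|F|^4+|F'|^4)$, it follows that $Y$ is a bounded bilinear function of the sequence $(\alpha_n)\in\ell^2$. In particular

$$
\|Y\|\le C\nu,\qquad 1/T^2\le C\nu E_C^2 . \tag{13}
$$

Next put $\varepsilon=\ell/R$ and $\mathbf k=\mathbf qR=\mathbf z/\varepsilon$, and identify level $n_0+m$ with the function $e^{im\theta}$. The raising operator divided by $\sqrt{n_0}$ tends to $e^{i\theta}$ on finite combinations of levels. These form a core for the limit, so we have the strong convergence

$$
e^{i\mathbf q\cdot\boldsymbol\xi}\to e^{ik\cos(\theta-\vartheta_{\mathbf k})},\qquad |F_{n+j,n}|\to|J_j(k)|, \tag{14}
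$$

where $\vartheta_{\mathbf k}$ is set by the direction of $\mathbf k$.

Equation (12) controls small and large $k$, and the bilinear bound controls the tails of the profile. Hence $Y=U_\varepsilon Y_\infty+o(1)$ in norm, where $Y_\infty$ is fixed and $U_\varepsilon f(\mathbf z)=f(\mathbf z/\varepsilon)/\varepsilon$ is a unitary dilation. A Fourier transform inverts dilations, so the exchange term equals $\langle U_{\varepsilon^2}Y_\infty,\mathcal XY_\infty\rangle+o(1)$. It vanishes because $U_{\varepsilon^2}\to0$ weakly. In the direct term, the squared modulus of each time average above sums over $n,n'$ to $2\nu^2+2|b_j|^2$. This gives Eq. (6) with $c_j=c_{jj}$.

To evaluate $c_j$ we use

$$
J_j^2(x)=\frac2\pi\int_0^{\pi/2}J_0(2x\sin\varphi)\cos2j\varphi\,d\varphi .
$$

Up to a cutoff-dependent constant, which drops out for $j\ne0$, we have $\int J_0(ax)J_0(bx)\,dx/x=-\ln\max(a,b)$. One angular integration and an integration by parts then give

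$$
c_j=\frac1{\pi^2j^2}\int_0^{\pi/2}\sin^2(2j\varphi)\cot\varphi\,d\varphi .
$$

The integral increases by $1/(2j-1)$ from $j-1$ to $j$. Summing over $j$ under the integral gives $\kappa=2\pi^{-2}\int_0^{\pi/2}\varphi(\pi-2\varphi)\cot\varphi\,d\varphi=7\zeta(3)/2\pi^2$. The same number is known from four-step planar random walks [13].

For the pulse (2), Poisson summation gives $\nu=\bar\nu\,\Theta(y)$ and $b_j=\bar\nu\,e^{-j^2/8s^2}\Theta(y-j/2)$, with $\bar\nu=\sqrt{2\pi}\,s\alpha^2$. This yields Eq. (8). The convergence holds along every convergent sequence of profiles, so it is uniform in $y\bmod1$ and on compact ranges of $s>0$.

**We now prove (C).** Let $s\to0$ at $y=n$. By the bilinear bound, $1/T^2\to\alpha^2E_C^2\kappa_n$ uniformly in $n$, where $\kappa_n$ is the value for a single excited level.

We have $\kappa_n>0$ for $n\ge1$. Otherwise $\mathcal XY=Y$, and the component $Y_{n+1,n;\,n-1,n}$ would be its own Fourier transform. That component decays like a Gaussian, so it would have to be smooth. But it is proportional to $|\mathbf z|$ near the origin. Since $\kappa_n\to\mu\kappa$ by (B), it follows that $\inf_{n\ge1}\kappa_n>0$.

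At half-integer $y$, Eq. (13) gives $1/(\alpha E_CT)^2\to0$ uniformly. In a field sweep, $E_C^2$ changes by at most a factor 2 across an interval. For small $s$, the continuous function $1/T^2$ is therefore larger at the center of each interval than at both ends. This proves case 1. The level $n=0$ must be excluded: there all frequencies in Eq. (4) are positive, so $\kappa_0=0$.

For case 2, put $w=e^{-1/4s^2}$ and $\varrho=\Theta(0)/\Theta(\frac12)>1$. The bracket in Eq. (8) at $y=0$ minus its value at $y=\frac12$ is

$$
\bigl[\Theta(0)-\Theta(\tfrac12)\bigr]\bigl[\kappa+C_e-C_o(\varrho+1+\varrho^{-1})\bigr]. \tag{15}
$$

The identity

$$
\sum_ne^{-(n+1/2)^2/2s^2}=w^{1/2}\sum_ne^{-n^2/2s^2}\cosh(n/2s^2)
$$

shows that $\varrho\le w^{-1/2}$. In units of $2c_1=2/\pi^2$, we have $\kappa=2.103\ldots$ and $C_o\le w+1.104\,w^9$. For $s\le\frac34$ we have $w<0.65$, so

$$
C_o(\varrho+1+\varrho^{-1})\le(1+1.104\,w^8)(w^{1/2}+w+w^{3/2})<2.06<\kappa .
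$$

Thus (15) is positive, and case 2 follows from (B).

In a field sweep the prefactor in Eq. (8) is constant and $s=(y+\frac12)/\Delta_0\delta t$. Intervals with $s<s_0$ are covered by case 1. On $s_0/2\le s\le\frac34$, the difference (15) has a positive lower bound. As $\Delta_0\delta t\to\infty$, both the change of $s$ across an interval and the error of Eq. (8) vanish uniformly on this range. This proves case 3.

**It remains to prove (D).** The idea is that density fluctuations of wavelength $R$ almost commute, so they are almost unaffected by the interaction that they generate. We set $E_C=1$. Constants $C$ may depend on $\lambda$, $\eta$, $\nu$ and $t$, but not on $n_0$ or $\omega_{e,h}$. We choose $\lambda^2/\pi$ to be an integer, so that $D=\lambda^2/2\pi\varepsilon^2$ is one too. With $\mathbf k\in(2\pi/\lambda)\mathbb Z^2\setminus\{0\}$,

$$
V(t)=\frac{\sqrt D}2\sum_{\mathbf k}g_k\,\phi_{\mathbf k}(t)\phi_{-\mathbf k}(t),\qquad \phi_{\mathbf k}=\frac{\rho_{\mathbf q}}{\sqrt D},\qquad g_k=\frac{\sqrt{2\pi}\,e^{-\eta k}}{\lambda k}.
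$$

We have dropped the normal ordering of the product, which only shifts the gap by $O(\varepsilon)$.

Let $\mathcal N$ count electrons plus holes. It commutes with every $\phi_{\mathbf k}$. Let $\Psi'$ be the projection of $\Psi$ onto $\mathcal N\le2(\nu+1)D$. Chebyshev's inequality gives $\|\Psi-\Psi'\|=O(\varepsilon)$.

For a band-diagonal one-particle operator $x$, let $Q(x)=\,:\!c^\dagger x^cc+v^\dagger x^vv\!:$. Then $[Q(x),Q(x')]=Q([x,x'])$, and $\|Q(x)\|\le CD\|x\|$ on the projected space. In this notation $\rho_{\mathbf q}(t)=Q(W_{\mathbf k}(t))$, with $W_{\mathbf k}(t)=e^{i\mathbf q\cdot\mathbf r(t)}$. Since $\mathbf X$ is constant and $\boldsymbol\xi$ rotates, the Weyl relations give at all times

$$
\|[W_{\mathbf k}(t),W_{\mathbf k'}(t')]\|\le2\varepsilon^2kk'. \tag{16}
$$

*The first step is a moment bound.* Let $\Phi$ be any product of $r$ factors $\phi_{\mathbf k_i}(t_i)/k_i$, and let $m_r(t)=\sup_\Phi\|\Phi\Psi'(t)\|$. We claim that, for every $\beta>0$ and all sufficiently small $\varepsilon$,

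$$
m_r(t)\le C_\beta\,r!\,\beta^r\qquad\text{for all }r. \tag{17}
$$

Consider first $t=0$, and count particle-hole excitations relative to $\Psi$. By neutrality $\langle\phi_{\mathbf k}\rangle=0$. By Eq. (4), the parts of $\phi_{\mathbf k}$ that create or destroy an excitation have kernels of Hilbert-Schmidt norm at most $2\sqrt\nu$. On states with fewer than $i$ excitations their norms are therefore at most $C\sqrt i$, by the Cauchy-Schwarz inequality and the boundedness of Fermi operators. The remaining part has norm at most $2i/\sqrt D$. Thus

$$
m_r(0)\le\prod_{i=1}^rC(\sqrt i+\varepsilon i)\le C_\beta\,r!\,(\beta/2)^r .
$$

For $t>0$ we use

$$
\Bigl[V(t),\frac{\phi_{\mathbf k'}(t')}{k'}\Bigr]=\frac12\sum_{\mathbf k}g_kk^2\Bigl\{\frac{\phi_{\mathbf k}(t)}k,\,Q(x)\Bigr\},\qquad x=\frac{[W_{-\mathbf k}(t),W_{\mathbf k'}(t')]}{\sqrt D\,kk'} .
$$

Equation (16) gives $D\|x\|\le C\varepsilon$. In $[V,\Phi]$ we move $Q(x)$ to the far left. Each commutator generated on the way removes one field and multiplies $\|x\|$ by at most $C\varepsilon$. Therefore

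$$
\|[V(t),\Phi]\Psi'(t)\|\le C\varepsilon r\sum_{i=0}^r\binom ri(C\varepsilon)^i\,m_{r-i}(t). \tag{18}
$$

The growth of $\|\Phi\Psi'(t)\|$ is at most the time integral of the left side. By Gronwall's inequality, $\max_{i\le r}m_i/[i!(\beta/2)^i]$ then grows by at most a factor $e^{C_\beta\varepsilon rt}\le2^r$. This proves Eq. (17).

*The second step is a convergent series for the polarization.* Put $\hat P(A)=v^\dagger Ac$, whose norm is at most the trace norm $\|A\|_1$. Define $\mathcal L_{\mathbf k}A=W^v_{\mathbf k}A-AW^c_{\mathbf k}$, which at most doubles $\|A\|_1$. Then

$$
[V,\hat P(A)]=\sum_{\mathbf k}g_k\,\phi_{\mathbf k}\hat P(\mathcal L_{-\mathbf k}A)-\frac1{2\sqrt D}\sum_{\mathbf k}g_k\,\hat P(\mathcal L_{\mathbf k}\mathcal L_{-\mathbf k}A).
$$

With Eqs. (17) and (18), expectation values in $\Psi'(t)$ obey

$$
\frac d{dt}\langle\Phi\hat P(A)\rangle=i\sum_{\mathbf k}g_k\langle\Phi\,\phi_{\mathbf k}(t)\hat P(\mathcal L_{-\mathbf k}(t)A)\rangle+O\bigl(\varepsilon\,(r+1)!\,\beta^r\|A\|_1\bigr).
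$$

Start from $\Phi=1$ and the projector $A$ onto level $n_0+m$, for which $\|A\|_1=D$. Choose $\beta$ such that $2\beta t\sum_{\mathbf k}g_kk\le\frac12$, and iterate. The ordered time integrals cancel the factorials, so the errors form a geometric series and the remainder tends to zero. We obtain

$$
P_{n_0+m}(t)=\sum_{r\ge0}\frac{i^r}D\int_{t>t_1>\dots>t_r>0}\ \sum_{\mathbf k_1\dots\mathbf k_r}g_{k_1}\cdots g_{k_r}\,\langle\Psi'|\phi_1\cdots\phi_r\,\hat P(\mathcal L_r\cdots\mathcal L_1A)|\Psi'\rangle+O(\varepsilon), \tag{19}
$$

where $\phi_i=\phi_{\mathbf k_i}(t_i)$ and $\mathcal L_i=\mathcal L_{-\mathbf k_i}(t_i)$. The $r$th term is absolutely bounded by $C2^{-r}$. By dominated convergence we may take $n_0\to\infty$ at fixed $r$ and $\mathbf k_i$.

*The third step evaluates this limit.* The moment bound at $t=0$ holds for $\Psi$ as well, so we can restore $\Psi$ in place of $\Psi'$. The variance of $\hat P(A')$ in a Slater determinant is at most the squared Hilbert-Schmidt norm of $A'$, which here is at most $4^rD$. Hence $\hat P/D$ may be replaced by its mean.

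In the Wick expansion of the fields, every connected loop contains one creation and one annihilation kernel. A loop of $i$ fields is therefore $O(D^{1-i/2})$, and only the pair contractions survive:

$$
\langle\phi_{-\mathbf k}(t)\phi_{\mathbf k'}(t')\rangle\to\delta_{\mathbf k\mathbf k'}\sum_{n,j}J_j^2(k)\,M^*_{n+j,n}(t)M_{n+j,n}(t').
$$

Their ordering is irrelevant, because Eq. (16) makes the commutator of two fields $O(\varepsilon^2)$. The fields thus become classical Gaussian variables.

The wave vectors now add up to zero, so the guiding-center factors in $\hat P$ multiply to a phase that tends to 1. In the representation (14), $A$ has the kernel $e^{im(\theta'-\theta)}$ and the initial polarization has the kernel $p(\theta-\theta')$. The map $\mathcal L_{-\mathbf k}(t)$ becomes multiplication by $-h_{\mathbf k}(t)$, where

$$
h_{\mathbf k}(t)=e^{-ik\cos(\theta+\omega_et-\vartheta_{\mathbf k})}-e^{-ik\cos(\theta'-\omega_ht-\vartheta_{\mathbf k})}.
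$$

The series (19) is then the Gaussian average of $\exp[-i\sum_{\mathbf k}g_k\int h_{\mathbf k}\phi_{\mathbf k}\,dt']$, weighted with these two kernels:

$$
P_{n_0+m}\to\int\frac{d\theta\,d\theta'}{(2\pi)^2}\,e^{-im(\theta-\theta')}p(\theta-\theta')\exp\Bigl[-\frac12\sum_{\mathbf k,n,j}g_k^2J_j^2(k)\Bigl|\int_0^th_{\mathbf k}M_{n+j,n}\,dt'\Bigr|^2\Bigr].
$$

As $\lambda\to\infty$, $\sum_{\mathbf k}g_k^2$ becomes $\int e^{-2\eta k}dk/k$ times an average over $\vartheta_{\mathbf k}$. The summand is regular at $k=0$, because $h_{\mathbf k}=O(k)$ and $M_{nn}=0$. Expanding $h_{\mathbf k}$ in Bessel functions $J_l(k)$, the angular average keeps only the terms diagonal in $l$. Monotone convergence as $\eta\to0$ gives Eqs. (9) and (10), with $\psi=\theta-\theta'$.

The integrand in Eq. (10) contains, up to sign, the frequencies $(j-l)\omega_{e,h}$, $j\omega_e+l\omega_h$ and $j\omega_h+l\omega_e$. A frequency $\omega$ contributes at most $\min(t,2/|\omega|)$ to the time integral. Together with $c_{jl}\le\frac12(c_j+c_l)$, this shows that $\Lambda$ is finite and that the limit $\omega_{e,h}t\to\infty$ can be taken term by term. Only $l=j$ survives, together with $l=-j$ for equal masses. Each gives $2t^2[a_j+\mathrm{Re}\,(b_je^{ij\psi})]$ after the sum over $n$. This is Eq. (11), and completes the proof.

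The scope of these results differs from that of Ref. [5]. We omit lateral confinement and phonons. We also omit the interaction during the pulse, an assumption that becomes more restrictive for higher levels. Our $T$ describes the polarization and the prompt FWM amplitude, so it is not a fit to the time-integrated signal. For the low levels studied in Ref. [5] we obtain only the initial decay. We have not estimated $s_0$ or the index at which the high-level formulas become accurate. Finally, (D) is proved for the stated order of limits, and its agreement with the opposite order is shown only for the $t^2$ term at weak excitation.

To summarize, the modulation of the dephasing time survives when all Landau levels are included and the Boltzmann approximation is removed. It recurs at every excited Landau transition for narrow pulses, repeats periodically in $1/B$, and fades when the pulse spectrum covers several levels. For high resolved levels the full decay is a superposition of Gaussians, with a time scale set by the carrier density.

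---

[1] J. Shah, *Ultrafast Spectroscopy of Semiconductors and Semiconductor Nanostructures* (Springer, 1996); H. Haug and A.-P. Jauho, *Quantum Kinetics in Transport and Optics of Semiconductors* (Springer, 1996).

[2] C. Stafford, S. Schmitt-Rink, and W. Schaefer, Phys. Rev. B **41**, 10000 (1990); T. V. Shahbazyan, N. Primozich, and I. E. Perakis, Phys. Rev. B **62**, 15925 (2000).

[3] N. A. Fromer *et al.*, Phys. Rev. Lett. **83**, 4646 (1999).

[4] M. W. Wu and H. Haug, "Kinetics of four-wave mixing for a 2D magneto-plasma in strong magnetic fields," arXiv:cond-mat/9808073.

[5] M. W. Wu and H. Haug, "Modulation of the dephasing time for a magnetoplasma in a quantum well," arXiv:cond-mat/9810029.

[6] I. V. Lerner and Yu. E. Lozovik, Sov. Phys. JETP **53**, 763 (1981); D. Paquet, T. M. Rice, and K. Ueda, Phys. Rev. B **32**, 5208 (1985).

[7] M. Potemski *et al.*, Phys. Rev. Lett. **66**, 2239 (1991); E. Tsitsishvili and Y. Levinson, Phys. Rev. B **56**, 6921 (1997).

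[8] T. V. Shahbazyan, "Ultrafast Auger spectroscopy of quantum well excitons in a strong magnetic field," arXiv:cond-mat/0306630.

[9] R. Moessner and J. T. Chalker, "Exact results for interacting electrons in high Landau levels," arXiv:cond-mat/9606177.

[10] J. H. Van Vleck, Phys. Rev. **74**, 1168 (1948).

[11] P. W. Anderson and P. R. Weiss, Rev. Mod. Phys. **25**, 269 (1953); M. E. Raikh and T. V. Shahbazyan, Phys. Rev. B **47**, 1522 (1993); I. A. Dmitriev, A. D. Mirlin, D. G. Polyakov, and M. A. Zudov, arXiv:1111.2176.

[12] K. Hepp and E. H. Lieb, Helv. Phys. Acta **46**, 573 (1973).

[13] C. J. Smyth, Bull. Austral. Math. Soc. **23**, 49 (1981); J. M. Borwein, A. Straub, J. Wan, and W. Zudilin, "Densities of short uniform random walks," arXiv:1103.2995.
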